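\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Sharp shear waves at any heat capacity: a proof that thermodynamics does not fix the $q$-gap of a simple fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no universal relation connects the heat capacity of classical monatomic fluids with the gap in their shear-wave dispersion. Starting from a single-phase fluid, we construct a pair potential that raises $c_V$ by any prescribed amount, however small, and produces arbitrarily sharp shear waves at arbitrarily small wave numbers. The result holds for Newtonian dynamics, uniformly in the size of the system.
\end{abstract}

\maketitle

The heat capacity of a classical fluid is a static quantity, given by energy fluctuations, whereas shear waves belong to the time-dependent transverse current \cite{Han}. In liquids these waves are seen only above a wave number $q_g$. The phonon theory of liquid thermodynamics ties the two together by counting the transverse modes between $q_g$ and $q_D=(6\pi^2\rho)^{1/3}$, so that a vanishing gap corresponds to $c_V\approx3k_B$ per atom \cite{Tra16,Yan17}. Kryuchkov {\it et al.} \cite{Kry20} reported a universal bilinear dependence of $c_V$ on the gap, and a related universality was proposed in \cite{Coc22}.

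Bryk {\it et al.} \cite{Bry21} objected that fluctuation theory contains no such contribution. They pointed to hard spheres, for which $c_V=3k_B/2$ while the simulated gap varies with density \cite{Bry17}, and presented this example as a heuristic one. It rests on simulation, covers one value of $c_V$, and uses a discontinuous potential that the phonon theory already regards as an extreme anharmonic case \cite{Tra16}. We know of no proof that settles the question. Here we give one that covers every $c_V>3k_B/2$, with forces that are smooth outside a repulsive core.

We set $k_B=m=1$ and take the core diameter as the unit of length. The reference potential $\phi_0(r)$ is infinite for $r\le1$, smooth for $r>1$ and of finite range. It tends to $+\infty$ as $r\downarrow1$, with $\phi_0'^2e^{-\phi_0/T}$ bounded for every $T$. An example is a smoothly truncated Lennard-Jones potential that is made to diverge deep inside its repulsive wall. Let $f_0(T,\rho)$ be the free energy per volume, $u_0$ the energy per particle and $c_V^0=\partial u_0/\partial T$. A state is called {\it regular} if $f_0$ is twice continuously differentiable near it and $\partial^2f_0/\partial\rho^2>0$. This is the usual description of a stable single phase. At low density it follows from the convergence of the virial series, which also gives $c_V^0\to3/2$ as $\rho\to0$ \cite{Rue}.

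We add to $\phi_0$ a comb of thin barriers and a weak ripple of long range:
\begin{equation}\label{pot}
\phi(r)=\phi_0(r)+\chi(r/\ell)\,b(\ell^2kr)+\varepsilon(r)\cos kr+\frac{\varepsilon(r)^2}{4T_0},
\qquad \varepsilon(r)=\sqrt{\frac{2A}{R^3}}\,h(r/R).
\end{equation}
Here $\ell$ is an integer. The smooth function $0\le\chi\le1$ equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The smooth function $h$ is supported in $[1/2,1]$, with $\int h(|{\bf y}|)^2d^3y=1$. The barrier profile $b$ is $2\pi$-periodic, and
$$
b(\vartheta)=H\chi(|\vartheta|/\delta)\quad(|\vartheta|\le\pi),\qquad \delta=\ell^{-4},\qquad H=7T_+\ln\ell,
$$
where $T_+$ is a constant larger than the temperatures at which the dynamics is studied. The potential (\ref{pot}) has finite range and does not depend on the state or on the volume.

The particles obey Newton's equations in a periodic cube of volume $V$, whose side is a multiple of $\ell$. Averages are grand canonical at mean density $\rho$, and $f$ and $u$ denote the corresponding free energy density and energy per particle. For a unit vector ${\bf p}$ parallel ($a={\rm L}$) or perpendicular ($a={\rm T}$) to ${\bf q}$, put $J=\sum_i{\bf p}\cdot{\bf v}_ie^{i{\bf q}\cdot{\bf r}_i}$ and
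$$
F^a({\bf q},t)=\frac{\langle J(t)J^*(0)\rangle}{T\rho V}=\int e^{i\omega t}\,\nu^a_{\bf q}(d\omega).
$$
The spectrum $\nu^a_{\bf q}$ is a probability measure, and it is even by time reversal. We compare it with lines at $\pm\omega_a(q)$, where
\begin{equation}\label{disp}
\begin{split}
\omega_{\rm T}^2(q)&=\frac{A\rho k^2}{3T}\int h(y)^2\,[1-j_0(qRy)-j_2(qRy)]\,d^3y,\\
\omega_{\rm L}^2(q)&=\frac{A\rho k^2}{3T}\int h(y)^2\,[1-j_0(qRy)+2j_2(qRy)]\,d^3y,
\end{split}
\end{equation}
and $j_n$ are spherical Bessel functions. The relative line width $W_a$ is defined by
$$
W_a({\bf q})^2=\int\Big(\frac{|\omega|}{\omega_a(q)}-1\Big)^2\nu^a_{\bf q}(d\omega).
$$

\medskip\noindent{\bf Theorem.} {\it Let $(T_0,\rho_0)$ be a regular state of the reference fluid and let $A>0$. There is a closed rectangle ${\cal S}$ of regular states, with $(T_0,\rho_0)$ in its interior, that has the following property. Let $0<x_1<x_2$ and $\eta>0$. If $\ell$ is large enough, $R\ge\ell^7$, $k\ge k_0(\ell,R)$ and $V\ge V_0(\ell,R)$, then at every state in ${\cal S}$:

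{\rm(i)} the thermodynamic functions satisfy
$$
\Big|f-f_0-\frac{A\rho^2}{4}\Big(\frac1{T_0}-\frac1T\Big)\Big|\le\eta,\qquad
\Big|u-u_0-\frac{A\rho}{4}\Big(\frac1{T_0}-\frac2T\Big)\Big|\le\eta;
$$

{\rm(ii)} for $a={\rm L},{\rm T}$, the mean of $W_a({\bf q})^2$ over the allowed wave vectors with $x_1\le qR\le x_2$ is at most $\eta$.

For small $A$, any given closed rectangle of regular states around $(T_0,\rho_0)$ can serve as ${\cal S}$. The thresholds can also be chosen so that, on a given compact set of $(T,\mu)$, the pressures of the two fluids differ by at most $CA+\eta$, with $C$ independent of $A$. This set may contain phase transitions.}

\medskip
The proof is in the Supplementing material. By (i), the heat capacity measured over any fixed temperature step in ${\cal S}$ tends to the average over that step of
\begin{equation}\label{cv}
c_V^0+\frac{A\rho}{2T^2}.
\end{equation}
By (ii), $W_a\le\eta^{1/4}$ for all but a fraction $\eta^{1/2}$ of the wave vectors in the window. Since the cosine has Lipschitz constant one,
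$$
|F^a({\bf q},t)-\cos\omega_a(q)t|\le W_a({\bf q})\,\omega_a(q)|t| .
$$
The transverse current therefore oscillates for as many periods as we wish. We take $q_g$ to be the smallest wave number at which a transverse line is resolved. Any criterion that accepts a sufficiently narrow line may be used, for instance a negative lobe of $F^{\rm T}$. It gives $q_g\le x_2/R$ throughout ${\cal S}$, and $R$ can be arbitrarily large.

For small $A$ this means that {\it the gap of any regular fluid can be made arbitrarily small with an arbitrarily small change of its free energy, energy and entropy}. Varying $A$ gives more.

\medskip\noindent{\bf Corollary.} {\it For classical monatomic fluids with pair forces:

{\rm(a)} no relation $c_V=\Phi(q_g/q_D)$ holds with $\Phi$ continuous at $0$;

{\rm(b)} no bound $q_g/q_D\ge\Psi(c_V)$ holds with a continuous $\Psi$ that is positive at some $c>3/2$;

{\rm(c)} for any $c_1,c_2>3/2$ there are two fluids, at the same temperature and density, whose heat capacities are arbitrarily close to $c_1$ and $c_2$ and whose arbitrarily sharp lines follow the same curves (\ref{disp}) in the window of the Theorem.}

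\medskip
To prove this, fix $c>3/2$ and take a dilute reference state with $c_V^0<c$. Choose $A$ so that (\ref{cv}) equals $c$ there. On a short temperature interval the mean heat capacity is then close to $c$, while $q_g/q_D$ is as small as we like on the whole interval. Since $c$ is arbitrary, (a) follows. By the mean value theorem, $c_V$ itself is close to $c$ at some temperature of the interval, which gives (b). This holds in every large box, and in the infinite system whenever $c_V$ exists on the interval. For (c), use the same reference state and the same $\ell$, $R$ and $h$, and choose large $k_1,k_2$ with $A_1k_1^2=A_2k_2^2$. Thus no value of $c_V$ above $3/2$ enforces a gap, and the bilinear law of \cite{Kry20} is not a general property of such fluids.

A second point in dispute is the anticrossing of the L and T branches reported in \cite{Kry20}. Bryk {\it et al.} \cite{Bry21} noted that the L--T cross-correlation vanishes by symmetry. The Theorem supplies interacting fluids in which two sharp branches actually cross. By (\ref{disp}), $\omega_{\rm L}^2-\omega_{\rm T}^2$ is proportional to $\int h^2j_2(qRy)\,d^3y$. The first positive zeros of $j_2$ are $5.76$ and $9.10$. For $h$ supported in $[0.9,1]$, the difference is therefore positive at $qR=5$ and negative at $qR=8$. Part (ii) applies across this interval, so the lines follow the two intersecting curves to any prescribed mean-square accuracy.

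The mechanism is as follows. The comb occupies a negligible part of phase space, yet it cages each particle on a scale far below the ripple wavelength. The phases $kr_{ij}$ of distant pairs are then almost frozen. The Boltzmann factor biases them towards the minima of the ripple, so that a distant pair acts on average as a spring of stiffness $k^2\varepsilon^2/2T$. The heat capacity is set by $A$, and the frequency by $Ak^2$.

Several ingredients have predecessors. A single thin barrier was used in simulations to change bond lifetimes at fixed thermodynamics \cite{Zac03,Sai04}. The limit $R\to\infty$ is of the Kac type treated by Lebowitz and Penrose \cite{Leb66}. Deterministic couplings that mimic quenched disorder are known from glass models \cite{Bou94}, and the corrector used below follows the method of homogenization theory \cite{Ben78}. Equation (\ref{disp}) has the form of the Hubbard--Beeby and quasilocalized-charge approximations \cite{Hub69,Gol00}. The new elements are the construction (\ref{pot}) and the proof that this form becomes exact for it at a freely chosen heat capacity.

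The result has limits. The potentials are engineered, and the threshold $k_0$ is not explicit. The Theorem does not contradict approximate correlations within restricted families of potentials, such as those in \cite{Khr26}. It bounds the gap from above only, and it makes no claim about line widths near $q_D$. It concerns the gap seen in the spectra, and not estimates of it from infinite-time Green--Kubo integrals. For a dense reference fluid regularity is a hypothesis, but the Corollary needs only dilute ones and is unconditional.

\section*{Supplementing material}

We first show that the pair phases behave as independent random variables, and deduce the thermodynamics. We then construct a variable that measures the displacement of a particle in its cage. With it we build an approximate oscillator coordinate for the current. No ergodicity and no decay of correlations are assumed.

Constants $C,c>0$ and $O(\cdot)$ bounds are independent of $\ell,R,k,V$ unless indicated. The symbol $o(1)$ denotes a quantity that is made arbitrarily small, uniformly over the states considered, by taking $\ell$ large, any $R\ge\ell^7$, and $k,V$ above thresholds that depend on $\ell$ and $R$. We write ${\bf n}_{ij}=({\bf r}_i-{\bf r}_j)/r_{ij}$, $\Pi_{ij}={\bf n}_{ij}{\bf n}_{ij}^{\top}$, ${\bf v}_{ij}={\bf v}_i-{\bf v}_j$, $\varepsilon_{ij}=\varepsilon(r_{ij})$ and $\theta_{ij}=kr_{ij}$. Further,
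$$
G(r)=R^{-3}h(r/R)^2,\qquad \alpha=\frac A2\Big(\frac1{T_0}-\frac1T\Big),
$$
so that $\varepsilon^2=2AG$ and $\int G\,d^3r=1$. The oscillating part of the potential and its average are
$$
w(r,\theta)=\chi(r/\ell)b(\ell^2\theta)+\varepsilon(r)\cos\theta,\qquad
\bar w(r)=-T\ln\int_0^{2\pi}e^{-w(r,\theta)/T}\frac{d\theta}{2\pi}.
$$
For large $\ell$ the comb ($r\le2\ell$) and the ripple ($r\ge R/2$) act on different pairs. Because of the core, a ball of radius $r\ge1$ holds at most $Cr^3$ particles. In particular $\sum_j\varepsilon_{ij}^2\le C$. We divide the box into {\it cells} of side $\ell$.

Let ${\sf E}$ denote the average, at fixed positions, over Maxwellian velocities and over {\it independent} phases $\theta_{ij}$ with densities proportional to $e^{-w(r_{ij},\theta)/T}$. For a comb pair ${\sf E}\,b'(\ell^2\theta_{ij})=0$, because the integrand is a total derivative. For a ripple pair,
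\begin{equation}\label{bias}
{\sf E}\sin\theta_{ij}=0,\qquad \bar c_{ij}\equiv{\sf E}\cos\theta_{ij}=-\frac{\varepsilon_{ij}}{2T}+O(|\varepsilon_{ij}|^3).
\end{equation}

\medskip\noindent{\bf Lemma 1 (phase averaging).} {\it Fix $\ell$, $R$ and a cube. Let ${\cal O}$ be a function of the particles in the cube. For each particle number, let it be polynomial in the velocities, $2\pi$-periodic in the phases, and continuous in the positions, phases and state parameters. Then, as $k\to\infty$,
$$
\langle{\cal O}\rangle-\langle{\sf E}{\cal O}\rangle\to0,
$$
uniformly in large $V$ and in $(T,\mu)$ in compact sets. The grand partition function of the isolated cube converges to the one with $w$ replaced by $\bar w$. This remains true with an extra weight that depends on the cell occupation numbers.}

\smallskip\noindent{\it Proof.} Integrate out the velocities and condition on the particles outside the cube. Only a bounded number of them interact with the interior, and their positions $y$ range over a compact set on which they are distinct. The conditional expectation is a ratio of finite sums of integrals over the interior positions $x$. The denominator is at least $1$, owing to the empty configuration. Each integrand is continuous in $x$, $y$ and the phases, and is evaluated at $\theta_{ij}=kr_{ij}$.

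Approximate the integrand uniformly by a trigonometric polynomial in the phases with smooth coefficients. A nonzero harmonic gives $\int\Gamma(x,y)e^{ik\Theta}dx$, where $\Theta=\sum m_{ij}r_{ij}$. The sum runs over pairs with at least one interior particle, and the integers $m_{ij}$ are not all zero. Take an interior particle $i$ with some $m_{ij}\ne0$. The function $\nabla_i^2\Theta=2\sum_jm_{ij}/r_{ij}$ has poles at distinct points and so is not identically zero. Hence $\nabla_i\Theta$, which is real analytic away from those points, vanishes only on a null set.

With a smooth cutoff, remove a neighborhood of small measure of this set, of the coincidence points and of the boundary. Integration by parts bounds the remaining integral by a constant times $1/k$. The same cutoff works for all nearby $y$. By compactness the integral tends to zero uniformly in $y$ and in the state parameters.

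Only the zero harmonic survives. In the limit the phases are therefore integrated independently against the Boltzmann factor. It follows that the conditional expectations of ${\cal O}$ and ${\sf E}{\cal O}$ have the same uniform limit. For the partition function, apply the same argument to each assignment of the particles to cells. $\square$

\medskip
We now choose ${\cal S}$. Let $\mu_0=\partial f_0/\partial\rho$. We use the standard facts that $f_0$ is convex in $\rho$, that the pressure $P_0(T,\mu)$ is its Legendre transform, and that the finite-volume pressures converge to $P_0$ uniformly on compact sets \cite{Rue}. Densities are bounded by the core. On a closed rectangle of regular states there is thus a $K>0$ with
$$
f_0(T,\rho')\ge f_0(T,\rho)+\mu_0(\rho'-\rho)+\tfrac K2(\rho'-\rho)^2\quad\text{for all }\rho'.
$$
With $P_*=P_0(T,\mu_0)=\mu_0\rho-f_0$, this implies
\begin{equation}\label{conv}
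P_0(T,\mu_0+y)\le P_*+\rho y+\frac{y^2}{2K}\quad\text{for all real }y.
\end{equation}
Narrow the temperature range around $T_0$, or take $A$ small, so that $|\alpha|\le K/2$. We work on this rectangle and let ${\cal S}$ be a slightly smaller one. Let $\hat\rho({\bf r})$ be the number of particles in the cell containing ${\bf r}$, divided by $\ell^3$, and put $Q=\int(\hat\rho-\rho)^2d^3r$.

\medskip\noindent{\bf Lemma 2 (thermodynamics).} {\it Part {\rm(i)} and the statement on the pressure hold. Moreover $\langle Q\rangle=o(1)V$ on ${\cal S}$.}

\smallskip\noindent{\it Proof.} First take $\mu=\mu_0+\alpha\rho$. For $0\le\tau\le K/4$, let $\Xi(\tau)$ be the grand partition function with the extra weight $e^{\tau Q/T}$. Let $\bar\Xi(\tau)$ be the same with $w$ replaced by $\bar w$.

Place in the box an array of cubes of side $\Lambda$, made of whole cells and separated by corridors of width between $R$ and $R+\ell$. Leaving everything outside the cubes empty gives a lower bound on $\Xi(\tau)$. A particle placed outside the cubes lowers the energy by at most a constant independent of $k$, which gives an upper bound. Hence $V^{-1}\ln\Xi(\tau)$ differs from the corresponding quantity for one cube by at most $C(\ell,R)(\Lambda^{-1}+\Lambda V^{-1/3})$. The same holds for $\bar\Xi$. Taking $\Lambda$ large and applying Lemma 1, we get
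\begin{equation}\label{hom}
\ln\Xi(\tau)=\ln\bar\Xi(\tau)+o(1)V.
\end{equation}

On the comb $\bar w=O(\delta)$, which contributes $O(\ell^3\delta)=O(1/\ell)$ per particle. On the ripple $\bar w+\varepsilon^2/4T_0=\alpha G+O(R^{-6})$. Moving particles within their cells changes $G$ by $O(\ell R^{-4})$. The averaged potential energy is therefore
\begin{equation}\label{ubar}
\bar U=U_0+\frac\alpha2\iint G\hat\rho\hat\rho+O(V/\ell)
=U_0+\alpha\rho N-\frac{\alpha\rho^2V}{2}-X+O(V/\ell),
\end{equation}
where $U_0$ is the reference energy and $X=-\frac\alpha2\iint G(\hat\rho-\rho)(\hat\rho-\rho)$. Young's inequality gives $|X|\le KQ/4$. Let $\langle\cdot\rangle_0$ refer to the reference fluid at $\mu_0$. Then
\begin{equation}\label{xi}
T\ln\bar\Xi(\tau)=\Big(P_*+\frac{\alpha\rho^2}2+o(1)\Big)V+T\ln\big\langle e^{(\tau Q+X)/T}\big\rangle_0 .
\end{equation}

We claim that
\begin{equation}\label{ld}
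\big\langle e^{KQ/2T}\big\rangle_0\le e^{o(1)V}.
\end{equation}
Dropping the reference interactions between cells costs a factor of at most $e^{CV/\ell}$. Let $Z_n$ be the partition function of one cell with $n=(\rho+x)\ell^3$ particles. Bound it by the grand partition function at $\mu_0+Kx$ and use (\ref{conv}):
$$
T\ln\big(Z_ne^{\mu_0n/T}\big)\le\ell^3\big[P_0(T,\mu_0+Kx)-Kx(\rho+x)+o(1)\big]
\le\ell^3\big[P_*-\tfrac K2x^2+o(1)\big].
$$
The error is uniform because $x$ is bounded. Summing over the at most $C\ell^3$ values of $n$ and multiplying over the cells proves (\ref{ld}).

By Jensen's inequality, (\ref{ld}) gives $\langle Q\rangle_0=o(1)V$. The last term of (\ref{xi}) is then $o(1)V$. Indeed, it is bounded above by (\ref{ld}) and below by $-K\langle Q\rangle_0/4$. Together with (\ref{hom}) this yields
$$
\frac TV\ln\Xi(\tau)=P_*+\frac{\alpha\rho^2}2+o(1),\qquad
\frac K4\langle Q\rangle\le T\ln\frac{\Xi(K/4)}{\Xi(0)}=o(1)V .
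$$

In particular the mean density is $\rho+o(1)$. By the intermediate value theorem, the state with mean density exactly $\rho$ is obtained by using some $\rho'=\rho+o(1)$ in the formula for $\mu$. In that state $\langle Q\rangle=o(1)V$ still holds, and
$$
f=\mu\rho-\frac TV\ln\Xi(0)=f_0+\frac{\alpha\rho^2}2+o(1).
$$
At fixed $\rho$ the function $f/T$ is concave in $1/T$, and its derivative is $\rho u$. The limit is continuously differentiable, so the derivatives converge uniformly on ${\cal S}$. This proves (i).

Finally, (\ref{hom}) with $\tau=0$ and the first equality in (\ref{ubar}) hold on any compact set of $(T,\mu)$. There $|\bar U-U_0|\le(CA+o(1))V$, which gives the statement on the pressure. $\square$

\medskip
We turn to the dynamics and put ${\cal L}=k^{-1}d/dt$. For a function of positions and phases, let ${\cal L}_0$ be the part of ${\cal L}$ that acts on the phases only, so that ${\cal L}_0\theta_{ij}={\bf n}_{ij}\cdot{\bf v}_{ij}$.

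Let $s$ be a smooth $2\pi$-periodic sawtooth with $|s|\le C$, $|s'|\le C/\delta$, and $s'(\vartheta)=1$ for $\delta\le|\vartheta|\le\pi$. It thus drops only on top of a barrier. With $\gamma_{ij}=\chi(2r_{ij}/\ell)$ and sums over $j\ne i$, define
$$
M_i=\ell^2I+\sum_j\gamma_{ij}\Pi_{ij},\qquad
{\bf z}_i=\ell^{-2}M_i^{-1}\sum_j\gamma_{ij}\,s(\ell^2\theta_{ij})\,{\bf n}_{ij}.
$$

\medskip\noindent{\bf Lemma 3 (caging).} {\it We have $|{\bf z}_i|\le C/\ell$ and ${\cal L}_0{\bf z}_i={\bf v}_i-\boldsymbol\xi_i$, where, for every configuration allowed by the core,
$$
\sum_{|{\bf r}_i|\le2R}{\sf E}|\boldsymbol\xi_i|^2\le CR^3\ell^{-1/6}.
$$
Neither ${\bf z}_i$ nor $\boldsymbol\xi_i$ depends on the ripple phases.}

\smallskip\noindent{\it Proof.} The sums contain at most $C\ell^3$ terms, all with $r_{ij}\le\ell$, and $\|M_i^{-1}\|\le\ell^{-2}$. This gives the bound on ${\bf z}_i$ and the last assertion. Differentiation gives
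$$
\boldsymbol\xi_i=\ell^2M_i^{-1}{\bf v}_i+M_i^{-1}\sum_j\gamma_{ij}\Pi_{ij}{\bf v}_j
+M_i^{-1}\sum_j\gamma_{ij}\,[1-s'(\ell^2\theta_{ij})]\,\Pi_{ij}{\bf v}_{ij}.
$$
The velocities are independent, so the second term has mean square at most $C\ell^3\ell^{-4}=C/\ell$. For $r_{ij}\le\ell$ the barrier has its full height, and
$$
{\sf E}(1-s')^2\le C\delta^{-2}\,\delta e^{-H/T}\le C\ell^{-3}.
$$
By the triangle inequality the third term has mean square at most $C(\ell^3\ell^{-2})^2\ell^{-3}=C/\ell$.

The first term always has mean square at most $C$. To improve this, divide space into cubes of side $\ell/4$, and call a cube poor if it holds fewer than $\ell^{17/6}$ particles. Poor cubes contain at most $CR^3\ell^{-1/6}$ of the particles in the ball. Let $i$ lie in any other cube, and let ${\bf p}$ be a unit vector. For small $c$ and large $\ell$, the core allows at most $\ell^{17/6}/2$ particles of that cube in the slab $|{\bf p}\cdot({\bf r}-{\bf r}_i)|\le c\ell^{5/6}$. The others have $\gamma_{ij}=1$ and $|{\bf p}\cdot{\bf n}_{ij}|\ge c\ell^{-1/6}$. Hence ${\bf p}\cdot M_i{\bf p}\ge c^2\ell^{5/2}/2$. For such $i$ the first term has mean square at most $C\ell^4\ell^{-5}=C/\ell$. $\square$

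\medskip
For a smooth vector field ${\bf e}({\bf r})$, put ${\bf e}_i={\bf e}({\bf r}_i)$, $d_{ij}={\bf n}_{ij}\cdot({\bf e}_i-{\bf e}_j)$ and $\tilde c_{ij}=\cos\theta_{ij}-\bar c_{ij}$. With ${\bf z}_{ij}={\bf z}_i-{\bf z}_j$, define
$$
J[{\bf e}]=\sum_i{\bf v}_i\cdot{\bf e}_i,\qquad
Y[{\bf e}]=\sum_{i<j}\varepsilon_{ij}d_{ij}\big(\sin\theta_{ij}-\tilde c_{ij}\,{\bf n}_{ij}\cdot{\bf z}_{ij}\big).
$$
The first part of $Y$ is the ripple force. The second is a corrector. It is small, but its time derivative cancels the random part of the spring constants. Define also
$$
(D{\bf e})({\bf r})=\int G(|{\bf r}-{\bf r}'|)\,{\bf n}{\bf n}^{\top}\,[{\bf e}({\bf r})-{\bf e}({\bf r}')]\,d^3r',
$$
where ${\bf n}$ is the direction of ${\bf r}-{\bf r}'$, and the residuals
$$
{\cal R}_1[{\bf e}]={\cal L}J[{\bf e}]-Y[{\bf e}],\qquad
{\cal R}_2[{\bf e}]={\cal L}Y[{\bf e}]+\frac{A\rho}{T}J[D{\bf e}].
$$

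\medskip\noindent{\bf Lemma 4 (oscillator equations).} {\it Let ${\bf e}({\bf r})={\bf p}\,\psi({\bf r}/R)$, with ${\bf p}$ a unit vector and $\psi$ a fixed smooth function supported in the unit ball. Then $\langle|{\cal R}_m[{\bf e}]|^2\rangle=o(1)R^3$ for $m=1,2$.}

\smallskip\noindent{\it Proof.} Only a bounded region is involved, and $\varepsilon_{ij}d_{ij}\ne0$ requires both particles to lie within $2R$ of the origin. In particular $\sum_{i<j}\varepsilon_{ij}^2d_{ij}^2\le CR^3$. Newton's equations give
$$
k{\cal L}J=\sum_i{\bf v}_i\cdot({\bf v}_i\cdot\nabla){\bf e}_i-\sum_{i<j}\phi'(r_{ij})d_{ij}.
$$
All terms of $k{\cal L}J$ and $k{\cal L}Y$ in which no phase is differentiated have mean square at most $C(\ell,R)$. This is immediate except for the force $\phi_0'$. For that term, note that the conditional intensity of a particle at distance $r$ from a given one is at most $C(\ell,R)e^{-\phi_0(r)/T}$, and that $\phi_0'^2e^{-\phi_0/T}$ is bounded.

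These terms contribute $O(1/k)$ to the residuals at fixed $\ell,R$, and we drop them. Lemma 1 applies to the squares of what remains, so it suffices to bound their ${\sf E}$-averages. The first residual becomes
$$
{\cal R}_1=-\ell^2\sum_{i<j}\chi(r_{ij}/\ell)\,b'(\ell^2\theta_{ij})\,d_{ij}
+\sum_{i<j}\varepsilon_{ij}d_{ij}\tilde c_{ij}\,{\bf n}_{ij}\cdot{\bf z}_{ij}.
$$
Within each sum the terms are orthogonal under ${\sf E}$. The first sum has at most $CR^3\ell^3$ terms, with $|d_{ij}|\le C\ell/R$ and ${\sf E}\,b'^2\le CH^2/\delta$. Its mean square is at most $C\ell^{13}H^2R\le CR^3H^2/\ell$, since $R\ge\ell^7$. The second sum has mean square at most $CR^3/\ell^2$. Both bounds are $o(1)R^3$.

Next, Lemma 3 gives, with $\boldsymbol\xi_{ij}=\boldsymbol\xi_i-\boldsymbol\xi_j$,
\begin{equation}\label{ly}
{\cal L}_0Y=\sum_{i<j}\varepsilon_{ij}d_{ij}\Big[\bar c_{ij}\,{\bf n}_{ij}\cdot{\bf v}_{ij}
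+\tilde c_{ij}\,{\bf n}_{ij}\cdot\boldsymbol\xi_{ij}
+\sin\theta_{ij}\,({\bf n}_{ij}\cdot{\bf v}_{ij})({\bf n}_{ij}\cdot{\bf z}_{ij})\Big].
\end{equation}
The ripple phases are independent of each other and of ${\bf v},{\bf z},\boldsymbol\xi$, while $\tilde c_{ij}$ and $\sin\theta_{ij}$ have mean zero. The second and third sums in (\ref{ly}) therefore consist of orthogonal terms. By Lemma 3 and $\sum_j\varepsilon_{ij}^2\le C$, their mean squares are at most $CR^3\ell^{-1/6}$ and $CR^3\ell^{-2}$.

By (\ref{bias}), the first sum in (\ref{ly}) equals
$$
-\frac AT\sum_{|{\bf r}_i|\le2R}{\bf v}_i\cdot\Big[\sum_jG(r_{ij})\Pi_{ij}({\bf e}_i-{\bf e}_j)+O(R^{-3})\Big].
$$
The summand in the bracket is $O(R^{-3})$, and its gradient in ${\bf r}_j$ is $O(R^{-4})$. Replace the sum over $j$ by an integral against $\hat\rho$. By the Cauchy--Schwarz inequality, the bracket then differs from $\rho(D{\bf e})({\bf r}_i)$ by a vector whose square is at most
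$$
C\frac{\ell^2}{R^2}+\frac{C}{R^3}\int_{|{\bf r}|\le3R}(\hat\rho-\rho)^2d^3r .
$$
All cells are equivalent under translation, so the average of this bound is $o(1)$ by Lemma 2. There are at most $CR^3$ particles $i$, and their velocities are independent. Thus the first sum equals $-(A\rho/T)J[D{\bf e}]$ up to a term of mean square $o(1)R^3$. $\square$

\medskip\noindent{\it Proof of part {\rm(ii)}.} Choose $\psi\ge0$ so narrow that its Fourier transform satisfies $|\hat\psi({\bf x})|\ge c$ for $|{\bf x}|\le x_2$. The residuals are linear in ${\bf e}$ and covariant under translations. Different Fourier components are therefore orthogonal in the ensemble, and
$$
\langle|{\cal R}_m[{\bf e}]|^2\rangle=\frac{R^6}{V^2}\sum_{\bf q}|\hat\psi({\bf q}R)|^2
\big\langle|{\cal R}_m[{\bf p}e^{i{\bf q}\cdot{\bf r}}]|^2\big\rangle .
$$
For large $V$ the window contains at least $cV/R^3$ wave vectors. Lemma 4 then gives
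\begin{equation}\label{avg}
\operatorname*{mean}_{x_1\le qR\le x_2}\ \frac1V\big\langle|{\cal R}_m[{\bf p}e^{i{\bf q}\cdot{\bf r}}]|^2\big\rangle=o(1).
\end{equation}
Summing over the three Cartesian directions shows that ${\bf p}$ may depend on ${\bf q}$ in (\ref{avg}).

On a plane wave, $D$ acts as the matrix $\int h^2\,{\bf n}{\bf n}^{\top}(1-\cos R{\bf q}\cdot{\bf y})\,d^3y$, which is positive definite for ${\bf q}\neq0$. The angular average of ${\bf n}{\bf n}^{\top}\cos(x\hat{\bf q}\cdot{\bf n})$ is $\frac13[j_0(x)+j_2(x)]I-j_2(x)\hat{\bf q}\hat{\bf q}^{\top}$. Longitudinal and transverse waves are thus eigenvectors of $(A\rho/T)D$, with eigenvalue $\Omega^2=\omega_a(q)^2/k^2$. In the window $\Omega\ge c$. For such a wave,
\begin{equation}\label{osc}
{\cal L}J=Y+{\cal R}_1,\qquad {\cal L}Y=-\Omega^2J+{\cal R}_2 .
\end{equation}

The flow is globally defined, since energy conservation keeps the particles off the cores, and it preserves the ensemble. Hence ${\cal L}=i{\cal X}$ with ${\cal X}$ self-adjoint for the norm $\|\cdot\|=\langle|\cdot|^2\rangle^{1/2}$. Both $J$ and $Y$ lie in its domain, because they and their time derivatives are square integrable. Put $B=(|{\cal X}|+\Omega)^{-1}$. Apply $i{\cal X}B$ to the first equation in (\ref{osc}) and $B$ to the second, and eliminate $Y$. The result is
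$$
(\Omega-|{\cal X}|)J=i{\cal X}B\,{\cal R}_1+B\,{\cal R}_2 .
$$
Here $\|{\cal X}B\|\le1$ and $\|B\|\le1/\Omega$. Also $\|J\|^2=T\rho V$, and $\nu^a_{\bf q}$ is the normalized spectral measure of $k{\cal X}$ for the vector $J$. Therefore
$$
W_a({\bf q})=\frac{\|(|{\cal X}|-\Omega)J\|}{\Omega\|J\|}
\le\frac{1}{\sqrt{T\rho V}}\Big(\frac{\|{\cal R}_1\|}{\Omega}+\frac{\|{\cal R}_2\|}{\Omega^2}\Big).
$$
Squaring, averaging over the window and using (\ref{avg}) proves (ii). $\square$

\begin{thebibliography}{99}
\bibitem{Han} J.-P. Hansen and I. R. McDonald, {\it Theory of Simple Liquids} (Academic, London, 1986).
\bibitem{Tra16} K. Trachenko and V. V. Brazhkin, Rep. Prog. Phys. {\bf 79}, 016502 (2016).
\bibitem{Yan17} C. Yang, M. T. Dove, V. V. Brazhkin, and K. Trachenko, Phys. Rev. Lett. {\bf 118}, 215502 (2017).
\bibitem{Kry20} N. P. Kryuchkov, L. A. Mistryukova, A. V. Sapelkin, V. V. Brazhkin, and S. O. Yurchenko, Phys. Rev. Lett. {\bf 125}, 125501 (2020).
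\bibitem{Coc22} C. Cockrell and K. Trachenko, arXiv:2208.06583 (2022).
\bibitem{Bry21} T. Bryk, N. Jakse, I. Mryglod, G. Ruocco, and J.-F. Wax, arXiv:2104.06469 (2021).
\bibitem{Bry17} T. Bryk, A. Huerta, V. Hordiichuk, and A. D. Trokhymchuk, J. Chem. Phys. {\bf 147}, 064509 (2017).
\bibitem{Rue} D. Ruelle, {\it Statistical Mechanics: Rigorous Results} (Benjamin, New York, 1969), Chaps. 3 and 4.
\bibitem{Zac03} E. Zaccarelli, G. Foffi, F. Sciortino, and P. Tartaglia, Phys. Rev. Lett. {\bf 91}, 108301 (2003).
\bibitem{Sai04} I. Saika-Voivod, E. Zaccarelli, F. Sciortino, S. V. Buldyrev, and P. Tartaglia, Phys. Rev. E {\bf 70}, 041401 (2004).
\bibitem{Leb66} J. L. Lebowitz and O. Penrose, J. Math. Phys. {\bf 7}, 98 (1966).
\bibitem{Bou94} J.-P. Bouchaud and M. M\'ezard, J. Phys. I France {\bf 4}, 1109 (1994).
\bibitem{Ben78} A. Bensoussan, J.-L. Lions, and G. Papanicolaou, {\it Asymptotic Analysis for Periodic Structures} (North-Holland, Amsterdam, 1978).
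\bibitem{Hub69} J. Hubbard and J. L. Beeby, J. Phys. C {\bf 2}, 556 (1969).
\bibitem{Gol00} K. I. Golden and G. J. Kalman, Phys. Plasmas {\bf 7}, 14 (2000).
\bibitem{Khr26} S. A. Khrapak, arXiv:2605.25972 (2026).
\end{thebibliography}
\end{document}
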